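\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{times}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\title{Equipotential Boundaries and a Serrin Theorem for Static Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We prove that an asymptotically flat static three-manifold of non-zero mass is a piece of Schwarzschild space if the potential and its normal derivative are constant on the boundary and the boundary has positive Gauss curvature. For positive mass it is enough that the boundary be convex. This is a counterpart in general relativity of the symmetry theorems of Serrin and Reichel, and it carries Israel's theorem from the horizon to the other level sets of the potential. The boundary is not assumed to be umbilical, outer-minimizing, or of constant mean curvature. The proof realizes the boundary as a surface in hyperbolic space and uses the enclosed domain as a fill-in in the positive mass theorem.

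We also show that the theorem is false in dimension four, and that Schwarzschild space is the only static extension of round, constant mean curvature Bartnik data in which the boundary is equipotential.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M^3,g)$ be a connected, oriented, complete Riemannian manifold with compact non-empty boundary $\Sigma$. We call $(M^3,g,V)$ a \textit{static triple} if $V$ is a smooth function, positive up to the boundary, with
\begin{equation}\label{static}
\Hess V = V\Ric, \qquad \Delta V=0.
\end{equation}
These are the vacuum Einstein equations for the spacetime metric $-V^2dt^2+g$, and they imply that $g$ is scalar flat. The model solutions are the \textit{Schwarzschild exteriors}
\begin{equation}\label{schwarzschild}
M=\mathbb S^2\times[r_0,\infty),\qquad g_m=V_m^{-2}dr^2+r^2g_{\mathbb S^2},\qquad V_m=\sqrt{1-\frac{2m}{r}},
\end{equation}
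where $m\in\R$ and $r_0>\max\{2m,0\}$. A static triple is \textit{asymptotically flat of mass $m$} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$ and, in the resulting coordinates,
\begin{equation}\label{af}
g_{ij}=\Big(1+\frac{2m}{r}\Big)\delta_{ij}+O_2(r^{-2}),\qquad V=1-\frac mr+O_2(r^{-2}).
\end{equation}
This is the usual normal form of a static end, and it follows from much weaker decay; see \cite{BMA}, \cite{KM}. We write $\nu$ for the unit normal of $\Sigma$ pointing into $M$. The induced metric is $\sigma$, the second fundamental form is $h=D\nu$, its trace and trace-free part are $H$ and $\mathring h$, and the Gauss curvature is $K$. In particular $H>0$ in \eqref{schwarzschild}.

This paper concerns the boundary condition
\begin{equation}\label{serrin}
V=V_0,\qquad \frac{\pl V}{\pl\nu}=\kappa\qquad\text{on }\Sigma,
\end{equation}
where $V_0>0$ and $\kappa$ are constants. It says that all static observers on $\Sigma$ have the same redshift and the same acceleration. Two limits of \eqref{serrin} are classical. When $V_0=0$ the boundary is a horizon, and the black hole uniqueness theorem of Israel \cite{Israel}, Robinson \cite{Rob} and Bunting--Masood-ul-Alam \cite{BMA} says that the triple is Schwarzschild. When $V_0\to1$, the function $1-V$ becomes a Newtonian potential with constant Dirichlet and Neumann data on an exterior Euclidean domain. This is the exterior form of Serrin's problem \cite{Ser}, and Reichel \cite{Rei} proved that the boundary is then a round sphere.

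Between these limits, uniqueness has been obtained from further conditions on the boundary. The time slices of an equipotential photon surface satisfy \eqref{serrin}, but they are also umbilical and have constant mean curvature. They are treated by Cederbaum \cite{Ced}, Cederbaum--Galloway \cite{CG} and Cederbaum--Cogo--Leandro--dos Santos \cite{CCLS}, and by Harvie--Wang \cite[Theorem 8.3]{HW} through the static Minkowski inequality. Agostiniani--Mazzieri \cite{AM} and Raulot \cite{Rau} study equipotential boundaries under additional relations between the boundary curvatures and the data of $V$. The difficulty in the general case is visible in the Gauss equation, which under \eqref{serrin} reads
\begin{equation}\label{gauss_intro}
K=\frac{\kappa}{V_0}H+\frac14H^2-\frac12|\mathring h|^2 .
\end{equation}
Monotonicity formulas give lower bounds for the integrals of the first two terms on the right. If $\mathring h=0$, the Gauss--Bonnet theorem gives the opposite bound and forces equality. If $\mathring h\neq0$ it does not.

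Our main theorem replaces umbilicity by an open condition, which allows boundaries that are very far from round.

\begin{theorem}[Serrin's Theorem for Static Metrics]\label{main}
Let $(M^3,g,V)$ be an asymptotically flat static triple satisfying \eqref{serrin} with $V_0\ne1$. Assume that each component $\Sigma_i$ of $\Sigma$ is a topological sphere on which
\begin{itemize}
\item $K>-\kappa^2/V_0^2$, OR
\item $\int_{\Sigma_i}|\mathring h|^2\,d\sigma<8\pi$.
\end{itemize}
Then $\Sigma$ is connected and $(M^3,g,V)$ is a Schwarzschild exterior \eqref{schwarzschild}.
\end{theorem}

\begin{remark}
The case $V_0=1$ has to be excluded, because $V\equiv1$ satisfies \eqref{serrin} outside any bounded Euclidean domain. Both signs of the mass are allowed.
\end{remark}

The black hole and photon surface uniqueness theorems have versions in higher dimensions. Theorem \ref{main} does not.

\begin{theorem}[Failure in Dimension Four]\label{counterexample}
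For each $m>0$ there is an asymptotically flat solution $(M^4,g,V)$ of \eqref{static} with mass $m$ that satisfies \eqref{serrin} and is not a Schwarzschild exterior. Its boundary is a strictly convex three-sphere with positive sectional curvature and constant mean curvature.
\end{theorem}

\subsection{Applications of the main theorem}
The hypothesis of Theorem \ref{main} holds in the two classes of boundaries that are most common in the study of quasi-local mass.

\begin{cor}[Uniqueness for Convex Equipotential Boundaries]\label{convex}
Let $(M^3,g,V)$ be an asymptotically flat static triple satisfying \eqref{serrin}. Assume that
\begin{itemize}
\item $m\neq0$ and $K>0$ on $\Sigma$, OR
\item $m>0$ and $h\ge0$ on $\Sigma$.
\end{itemize}
Then $\Sigma$ is connected and $(M^3,g,V)$ is a Schwarzschild exterior.
\end{cor}

Thus, if $|\na V|$ is constant on one convex equipotential surface enclosing a static source of positive mass, then the field outside that surface is spherically symmetric. Nothing is assumed about the source. Likewise, two convex bodies with the same constant values of $V$ and $|\na V|$ on their surfaces cannot be in static equilibrium with positive total mass.

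We next turn to Bartnik's static extension problem. Anderson \cite{And} conjectured that a round metric and a constant positive mean curvature on $\mathbb S^2$ have no asymptotically flat static extension other than the Schwarzschild exterior. For local results on the extension problem see \cite{And}, \cite{AH}. Following work of Miao \cite{Mi05}, Harvie--Wang \cite{HW} proved uniqueness for non-negative Hawking mass among outer-minimizing extensions satisfying a stability condition, which forces the boundary to be umbilical. We obtain uniqueness in a different class, with no condition on the second fundamental form.

\begin{theorem}[Uniqueness of Equipotential Static Extensions]\label{extension}
Let $(M^3,g,V)$ be an asymptotically flat static triple whose boundary is a round sphere of constant mean curvature $H>0$. If $V$ is constant on $\Sigma$, then $(M^3,g,V)$ is a Schwarzschild exterior.
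\end{theorem}

\begin{remark}
Two natural statements are not proved here. We do not settle Anderson's conjecture, because Theorem \ref{extension} assumes that $V$ is constant on $\Sigma$. We also do not remove the hypothesis on $\Sigma$ from Theorem \ref{main}, although Reichel's Newtonian theorem needs none. Theorem \ref{general} below gives the weakest hypothesis under which our proof works.
\end{remark}

\subsection{Methods and structure of the paper}
The new observation is the following. Put $c=\kappa/V_0$. Under \eqref{serrin}, the tensor $h+c\sigma$ satisfies the Gauss and Codazzi equations of a surface in the hyperbolic space of curvature $-c^2$. A spherical boundary is therefore isometric to an immersed surface in hyperbolic space with mean curvature $H+2c$. This uses all of the information in $\mathring h$, instead of discarding it. The hypotheses of Theorem \ref{main} serve only to make this surface embedded, so that it bounds a domain $\Omega$.

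We then compare $\Omega$ with $M$. Robinson's divergence identity \cite{Rob} and the maximum principle give a sharp pointwise lower bound for $H$, which is strict unless the triple is Schwarzschild. Inequalities of this kind are known; see \cite{AM}, \cite{CCLS}. In hyperbolic space the bound says that $\pl\Omega$ is more mean convex than a certain geodesic sphere. A barrier built from the distance to $\pl\Omega$ then shows that $\Omega$ can be made scalar flat, by a conformal change, at a controlled cost in mean curvature. The resulting fill-in has larger mean curvature than $\Sigma$ has in the metric $(1+V)^4g$ of Bunting and Masood-ul-Alam \cite{BMA}, suitably scaled. That metric has zero mass, so we contradict the positive mass theorem with corners. The constants in these three steps match exactly.

Several parts of this scheme have predecessors. Combining an isometric embedding with the positive mass theorem with corners is the method of Shi--Tam \cite{ST}. There the model space supplies the exterior, whereas here it supplies the interior. Our boundary gradient estimate is modelled on Payne's estimate for the torsion function \cite{Pay}. In the Newtonian problem, the maximum principle step appears in \cite{GS}, \cite{Pog}, where it is followed by a Pohozaev identity. The positive mass theorem takes the place of that identity.

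Section \ref{sec:boundary} records the static equations on an equipotential boundary, and Section \ref{sec:mean} proves the lower bound for $H$. In Section \ref{sec:fill} we construct the fill-in, and in Section \ref{sec:proof} we prove Theorem \ref{main}. The applications are proved in Section \ref{sec:applications}. The appendix contains the proof of Theorem \ref{counterexample}.

\section{The static equations on an equipotential boundary}\label{sec:boundary}
Throughout the paper we write
\[
s=1-V^2,\qquad s_0=1-V_0^2,\qquad W=|\na V|^2 .
\]

\begin{lemma}\label{signs}
Let $(M^3,g,V)$ be an asymptotically flat static triple satisfying \eqref{serrin}. If $V_0=1$, then $V\equiv1$ and $m=0$. If $V_0\neq1$, then $s$ vanishes nowhere on $M$, and $s$, $\kappa$ and $m$ all have the sign of $1-V_0$.
\end{lemma}
\begin{proof}
The function $V$ is harmonic, equals $V_0$ on $\Sigma$, and tends to $1$ at infinity. By the maximum principle, $V\equiv1$ if $V_0=1$, and otherwise $V$ lies strictly between $V_0$ and $1$ in the interior. In the second case Hopf's lemma gives the sign of $\kappa$. The divergence theorem and \eqref{af} give $4\pi m=\kappa|\Sigma|$.
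\end{proof}

\begin{lemma}\label{gauss_codazzi}
Let $(M^3,g,V)$ be a static triple with $V=V_0$ on $\Sigma$, and let $c$ denote the function $V_0^{-1}\pl_\nu V$ on $\Sigma$. Then
\begin{align}
K&=cH+\det h, \label{gauss}\\
\Div_\sigma h-dH&=dc. \label{codazzi}
\end{align}
\end{lemma}
\begin{proof}
Along $\Sigma$ we have $\na V=cV_0\nu$. For $X,Y$ tangent to $\Sigma$ this gives
\[
\Hess V(X,Y)=cV_0\,h(X,Y),\qquad \Hess V(X,\nu)=V_0\,X(c).
\]
Since $V$ is harmonic, it follows that
\begin{equation}\label{Vnn}
\Hess V(\nu,\nu)=-cV_0H.
\end{equation}
By \eqref{static}, $\Ric(\nu,\nu)=-cH$ and $\Ric(X,\nu)=X(c)$. As $g$ is scalar flat, the Gauss equation is $K=-\Ric(\nu,\nu)+\det h$. The contracted Codazzi equation is $(\Div_\sigma h-dH)(X)=\Ric(X,\nu)$. The lemma follows.
\end{proof}

\section{A lower bound for the mean curvature}\label{sec:mean}
In this section $(M^3,g,V)$ is asymptotically flat and satisfies \eqref{serrin} with $V_0\ne1$. By Lemma \ref{signs} we may define
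\[
P=\frac{W}{s^4},\qquad Lf=\Div\Big(\frac{s^2}{V}\na f\Big),\qquad T=\Hess V+\frac{2V}{s}\big(3\,dV\otimes dV-Wg\big).
\]
The operator $L$ is elliptic, with coefficients that are smooth up to $\Sigma$. The next lemma is a form of Robinson's identity \cite{Rob}. We include the short proof.

\begin{lemma}\label{robinson}
We have $LP=\dfrac{2}{Vs^2}|T|^2$ and $L(1/s)=0$.
\end{lemma}
\begin{proof}
Bochner's formula and \eqref{static} give $\Delta W=2|\Hess V|^2+V^{-1}\langle\na W,\na V\rangle$. Equivalently,
\[
\Div(V^{-1}\na W)=2V^{-1}|\Hess V|^2 .
\]
Since $\na s=-2V\na V$, we have
\[
\frac{s^2}{V}\na P=\frac{\na W}{Vs^2}+\frac{8W}{s^3}\na V.
\]
Taking the divergence and using $\Delta V=0$, we obtain
\[
LP=\frac{2}{Vs^2}\Big(|\Hess V|^2+\frac{6V}{s}\langle\na W,\na V\rangle+\frac{24V^2W^2}{s^2}\Big).
\]
The bracket equals $|T|^2$. Indeed, $\Hess V$ is trace-free, $2\Hess V(\na V,\na V)=\langle\na W,\na V\rangle$, and $|3\,dV\otimes dV-Wg|^2=6W^2$. Finally, $L(1/s)=2\Delta V=0$.
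\end{proof}

\begin{prop}\label{dichotomy}
On $\Sigma$ we have
\begin{equation}\label{Hbound}
H\ge\frac{4V_0\kappa}{1-V_0^2}>0.
\end{equation}
Either the first inequality is strict at every point of $\Sigma$, or $\Sigma$ is connected and $(M^3,g,V)$ is a Schwarzschild exterior.
\end{prop}
\begin{proof}
The second inequality follows from Lemma \ref{signs}. By \eqref{af} and $m\neq0$, we have $P\to1/(16m^2)$ and $1/|s|\to\infty$ at infinity. For $\epsilon>0$, the function $P-\epsilon/|s|$ is therefore a subsolution of $L$ that tends to $-\infty$. It attains its maximum on $\Sigma$. Letting $\epsilon\to0$, we find
\[
P\le\kappa^2/s_0^4\quad\text{on }M,
\]
with equality at every point of $\Sigma$. By the strong maximum principle and Hopf's lemma, either $\pl_\nu P<0$ everywhere on $\Sigma$, or $P$ is constant on $M$.

By \eqref{Vnn}, $\pl_\nu W=2\kappa\Hess V(\nu,\nu)=-2\kappa^2H$ on $\Sigma$. Hence
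\[
\frac{\pl P}{\pl\nu}=-\frac{2\kappa^2}{s_0^4}\Big(H-\frac{4V_0\kappa}{s_0}\Big).
\]
This proves \eqref{Hbound}, with strict inequality everywhere unless $P$ is constant.

Suppose that $P$ is constant, so that $P=1/(16m^2)$. Then $W=Ps^4>0$, and $V$ is a proper submersion onto the half-open interval from $V_0$ to $1$. The flow of $\na V/W$ identifies $M$ with the product of $\Sigma$ and this interval. In particular $\Sigma$ is connected, and
\[
g=\frac{dV^2}{Ps^4}+\sigma_V,
\]
where $\sigma_V$ is the metric on a level set. By Lemma \ref{robinson}, $T=0$. So the restriction of $\Hess V$ to a level set is $2VWs^{-1}\sigma_V$. This has two consequences. First,
\[
\pl_V\sigma_V=\frac{4V}{s}\sigma_V,\qquad\text{so that}\qquad \sigma_V=\frac{s_0^2}{s^2}\,\sigma.
\]
Second, $h=2V_0\kappa s_0^{-1}\sigma$ on $\Sigma$, and \eqref{gauss} gives
\[
K=\frac{4\kappa^2}{s_0}+\frac{4V_0^2\kappa^2}{s_0^2}=\frac{4\kappa^2}{s_0^2}=\frac{s_0^2}{4m^2}.
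\]
Since $\Sigma$ is orientable, it is a round sphere of radius $2m/s_0$. Now put $r=2m/s$. Then $V=V_m(r)$, $\sigma_V=r^2g_{\mathbb S^2}$ and $dV^2/(Ps^4)=V_m^{-2}dr^2$. This is \eqref{schwarzschild}.
\end{proof}

\section{Hyperbolic fill-ins}\label{sec:fill}
\subsection{The boundary as a surface in hyperbolic space}
For $a>0$, let $\mathbb H^3_a$ be the hyperbolic space of sectional curvature $-a^2$. The mean curvature of the boundary of a compact manifold is always taken with respect to the outward normal.

\begin{prop}\label{embedding}
Under the hypotheses of Theorem \ref{main}, put $c=\kappa/V_0$ and $a=|c|$. Then each component $(\Sigma_i,\sigma)$ of $\Sigma$ is isometric to the boundary of a smooth compact domain $\Omega_i\subset\mathbb H^3_a$, and the mean curvature of $\pl\Omega_i$ is $H+2c$.
\end{prop}
\begin{proof}
By Lemma \ref{signs}, $a>0$. Consider the symmetric tensor
\[
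k=h+c\,\sigma .
\]
Since $c$ is constant, \eqref{codazzi} gives $\Div_\sigma k=d(\operatorname{tr}_\sigma k)$. On a surface this is the full Codazzi equation: in an orthonormal frame its two components are $\na_2k_{12}=\na_1k_{22}$ and $\na_1k_{12}=\na_2k_{11}$. By \eqref{gauss},
\begin{equation}\label{hyp_gauss}
\det k=\det h+cH+c^2=K+a^2,
\end{equation}
which is the Gauss equation in $\mathbb H^3_a$. As $\Sigma_i$ is simply connected, Bonnet's theorem gives an isometric immersion $\iota:\Sigma_i\to\mathbb H^3_a$ with a unit normal $N$ such that $DN=k$. By Proposition \ref{dichotomy}, its mean curvature satisfies
\begin{equation}\label{hyp_H}
H+2c\ge\frac{4V_0^2c}{1-V_0^2}+2c=2a\,\frac{1+V_0^2}{|1-V_0^2|}>0.
\end{equation}
Here we used that $c$ and $1-V_0^2$ have the same sign.

We claim that $\iota$ is an embedding. Suppose first that $K>-a^2$. Then $k$ is definite by \eqref{hyp_gauss}. In the Klein model, $\mathbb H^3_a$ is a Euclidean ball with the same unparametrized geodesics, so the Euclidean second fundamental form of $\iota$ is a non-zero multiple of $k$ at each point. Thus $\iota$ is a closed surface of positive Gauss curvature in $\R^3$, and it is embedded by Hadamard's theorem.

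Suppose instead that $\int_{\Sigma_i}|\mathring h|^2d\sigma<8\pi$. We have $\mathring k=\mathring h$, and the integral of $|\mathring k|^2$ is invariant under conformal changes of the ambient metric. In the Poincar\'e model, the Gauss--Bonnet theorem shows that the Euclidean Willmore energy of $\iota$ is
\[
\frac14\int_{\Sigma_i}H_\delta^2\,d\sigma_\delta=4\pi+\frac12\int_{\Sigma_i}|\mathring h|^2d\sigma<8\pi .
\]
A closed immersed surface in $\R^3$ with Willmore energy less than $8\pi$ is embedded \cite[Theorem 6]{LY}. This proves the claim.

Let $\Omega_i$ be the compact domain bounded by $\iota(\Sigma_i)$. At a point of $\pl\Omega_i$ farthest from a given interior point, the mean curvature with respect to the outward normal is positive. By \eqref{hyp_H}, $N$ is the outward normal.
\end{proof}

\subsection{Conformal change to zero scalar curvature}
The next result does not involve the static equations. Equality holds in it for geodesic balls.

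\begin{prop}\label{fill-in}
Let $(\Omega^3,b)$ be a compact connected manifold with non-empty smooth boundary and constant sectional curvature $-a^2<0$. Let $0<\tau<1$, and suppose that the mean curvature of $\pl\Omega$ satisfies
\begin{equation}\label{fill_hyp}
H_b\ge a\Big(\tau+\frac1\tau\Big).
\end{equation}
Then there is a smooth function $u>0$, with $u=1$ on $\pl\Omega$, such that $u^4b$ is scalar flat and its boundary mean curvature is at least $H_b-2a\tau$.
\end{prop}

Define $\varrho>0$ by $\tanh(a\varrho/2)=\tau$. Then $a(\tau+1/\tau)=2a\coth(a\varrho)$, which is the mean curvature of a geodesic sphere of radius $\varrho$. Let $d$ be the distance to $\pl\Omega$. We need the standard Laplacian comparison for $d$ (see \cite{Kas}) in the following weak form.

\begin{lemma}\label{comparison}
Under the hypotheses of Proposition \ref{fill-in}, $d\le\varrho$ on $\Omega$. If $F\in C^2([0,\varrho])$ is non-decreasing, and $f\ge0$ is smooth with compact support in the interior of $\Omega$, then
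\begin{equation}\label{weak}
\int_\Omega\langle\na F(d),\na f\rangle\ge\int_\Omega\Big(-F''(d)+2a\coth\big(a(\varrho-d)\big)F'(d)\Big)f .
\end{equation}
\end{lemma}
\begin{proof}
Follow the inward normal geodesic from $p\in\pl\Omega$ up to its cut time $\ell(p)$. Let $J(p,t)$ be the Jacobian of the normal exponential map, and let $\eta=-\pl_t\log J$ be the mean curvature of the parallel surface. The Riccati equation gives
\[
\pl_t\eta\ge\tfrac12\eta^2-2a^2,\qquad \eta(p,0)=H_b(p)\ge2a\coth(a\varrho).
\]
The function $2a\coth(a(\varrho-t))$ solves the corresponding equality and blows up at $t=\varrho$. Hence $\ell(p)\le\varrho$, and $\eta\ge2a\coth(a(\varrho-t))$ for $0\le t<\ell(p)$.

The cut locus has measure zero, so the left side of \eqref{weak} equals
\[
\int_{\pl\Omega}\int_0^{\ell}F'\,\pl_tf\,J\,dt\,dp=\int_{\pl\Omega}\big(F'fJ\big)\big|_{t=\ell}\,dp+\int_{\pl\Omega}\int_0^\ell\big(-F''+\eta F'\big)fJ\,dt\,dp .
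\]
The first term on the right is non-negative. Inserting the lower bound for $\eta$ in the second term gives \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fill-in}]
The scalar curvature of $u^4b$ is $u^{-5}(-8\Delta u-6a^2u)$. We therefore have to solve
\begin{equation}\label{yamabe}
\Delta u+\tfrac34a^2u=0\quad\text{in }\Omega,\qquad u=1\quad\text{on }\pl\Omega .
\end{equation}
Apply \eqref{weak} with $F(t)=t$ and $f=\phi^2$, where $\phi$ is smooth with compact support in the interior. This gives $2a\int\phi^2\le2\int|\phi||\na\phi|$, and hence
\begin{equation}\label{poincare}
\int_\Omega|\na\phi|^2\ge a^2\int_\Omega\phi^2\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}
So $-\Delta-\frac34a^2$ is coercive on $H_0^1(\Omega)$, and \eqref{yamabe} has a unique smooth solution. Since $(-\Delta-\frac34a^2)(u-1)=\frac34a^2$, testing with the negative part of $u-1$ and using \eqref{poincare} shows that $u\ge1$.

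To bound $u$ from above, we transplant the solution on the geodesic ball of radius $\varrho$. Put
\[
F(t)=\frac{\cosh(a\varrho/2)}{\cosh\big(a(\varrho-t)/2\big)},\qquad \theta(t)=\tanh\big(a(\varrho-t)/2\big).
\]
Then
\[
F'=\frac a2\,\theta F\ge0,\qquad F''=\frac{a^2}{4}(2\theta^2-1)F,\qquad 2a\coth\big(a(\varrho-t)\big)=a\Big(\theta+\frac1\theta\Big),
\]
and therefore
\[
-F''+2a\coth\big(a(\varrho-t)\big)F'=\frac{a^2}{4}\big(1-2\theta^2+2\theta^2+2\big)F=\frac34a^2F .
\]
By Lemma \ref{comparison}, the Lipschitz function $F(d)$ is a weak supersolution of \eqref{yamabe}, and it equals $1$ on $\pl\Omega$. Testing with $\phi=(u-F(d))_+\in H^1_0(\Omega)$ gives $\int|\na\phi|^2\le\frac34a^2\int\phi^2$. By \eqref{poincare}, $\phi=0$, that is, $u\le F(d)$.

The two functions agree on $\pl\Omega$, and $d$ is smooth near $\pl\Omega$. With $N$ the outward normal, it follows that
\[
-\frac{\pl u}{\pl N}\le F'(0)=\frac{a\tau}{2}.
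\]
The mean curvature of $\pl\Omega$ in the metric $u^4b$ is $H_b+4\pl_Nu$, which is at least $H_b-2a\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We use the positive mass theorem with corners, due to Miao \cite[Theorem 1]{Mi02}; see also \cite{ST}, \cite{MS}. We need only the inequality, and not its rigidity statement.

\begin{theorem}[Positive Mass Theorem with Corners]\label{pmt}
Let $(M^3,g_+)$ be an oriented asymptotically flat manifold with compact boundary, and let $(\Omega^3,g_-)$ be compact and oriented. Assume that both metrics are scalar flat and that the boundaries are identified by an isometry compatible with the orientations. Let $H_+$ be the mean curvature of $\pl M$ with respect to the normal pointing into $M$, and let $H_-$ be that of $\pl\Omega$ with respect to the normal pointing out of $\Omega$. If $H_-\ge H_+$, then the ADM mass of $g_+$ is non-negative.
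\end{theorem}

In view of Proposition \ref{embedding}, Theorem \ref{main} is a special case of the following statement, in which the boundary may have any genus.

\begin{theorem}\label{general}
Let $(M^3,g,V)$ be an asymptotically flat static triple satisfying \eqref{serrin} with $V_0\neq1$, and put $c=\kappa/V_0$. Suppose that each component $(\Sigma_i,\sigma)$ of $\Sigma$ is isometric to the boundary of a compact oriented manifold $(\Omega_i,b)$ with constant sectional curvature $-c^2$ and boundary mean curvature $H+2c$. Then $\Sigma$ is connected and $(M^3,g,V)$ is a Schwarzschild exterior.
\end{theorem}
\begin{proof}
Suppose that the conclusion fails. Put
\[
a=|c|,\qquad \tau=\frac{|1-V_0|}{1+V_0}\in(0,1).
\]
Then $\tau+1/\tau=2(1+V_0^2)/|1-V_0^2|$. By Proposition \ref{dichotomy}, the inequality \eqref{Hbound} is strict everywhere. The computation in \eqref{hyp_H} therefore gives
\[
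H+2c>a\Big(\tau+\frac1\tau\Big)\qquad\text{on }\Sigma .
\]
As $\Sigma$ is compact, there is $\tau'\in(0,\tau)$ with $H+2c\ge a(\tau'+1/\tau')$ on $\Sigma$. Apply Proposition \ref{fill-in} to each $\Omega_i$ with the parameter $\tau'$. We obtain a scalar flat metric $g_-$ on $\Omega=\bigsqcup_i\Omega_i$ that induces $\sigma$ on the boundary, with mean curvature
\[
H_-\ge H+2c-2a\tau'>H+2c-2a\tau .
\]
By Lemma \ref{signs}, $a\tau=c(1-V_0)/(1+V_0)$. So this inequality reads
\begin{equation}\label{strict}
H_->H+\frac{4\kappa}{1+V_0}.
\end{equation}

On $M$ we consider, for $0<t<1$, the metrics
\[
g_t=\Big(\frac{1-t+tV}{1-t+tV_0}\Big)^4g .
\]
The function in parentheses is positive and harmonic, and it equals $1$ on $\Sigma$. Hence $g_t$ is scalar flat and induces $\sigma$ on $\Sigma$, and its boundary mean curvature is
\[
H_t=H+\frac{4t\kappa}{1-t+tV_0}.
\]
By \eqref{af},
\[
(1-t+tV)^4g_{ij}=\Big(1+\frac{2(1-2t)m}{r}\Big)\delta_{ij}+O_2(r^{-2}).
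\]
So $g_t$ is asymptotically flat, with ADM mass
\[
m_t=\frac{(1-2t)\,m}{(1-t+tV_0)^2}.
\]

Inequality \eqref{strict} says that $H_->H_{1/2}$. By compactness, $H_->H_t$ for all $t$ close to $1/2$. Orient each $\Omega_i$ to match $\Sigma_i$. Theorem \ref{pmt} then gives $m_t\ge0$ for all $t$ close to $1/2$. But $m\ne0$ by Lemma \ref{signs}, so $m_t$ changes sign at $t=1/2$. This is a contradiction.
\end{proof}

\begin{remark}
When $\Sigma$ is a sphere, the immersion $\iota$ in Proposition \ref{embedding} exists without any curvature hypothesis. Theorem \ref{general} applies as soon as $\iota$ extends to an immersion of a compact three-manifold with outward normal $N$, that is, as soon as $\iota$ is Alexandrov embedded. So a non-Schwarzschild solution of \eqref{serrin} with spherical boundary and $V_0\neq1$, if one exists, gives an immersed sphere in $\mathbb H^3_a$ with mean curvature greater than $2a$ that is not Alexandrov embedded.
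\end{remark}

\section{Applications}\label{sec:applications}
\subsection{Convex equipotential boundaries}
\begin{proof}[Proof of Corollary \ref{convex}]
In both cases $V_0\ne1$, by Lemma \ref{signs}. In the second case the same lemma gives $c=\kappa/V_0>0$, and Proposition \ref{dichotomy} gives $H>0$. Then \eqref{gauss} shows that $K=cH+\det h>0$. So $K>0$ in both cases. The components of $\Sigma$ are orientable, so they are spheres by the Gauss--Bonnet theorem, and Theorem \ref{main} applies.
\end{proof}

\subsection{Static metric extension uniqueness}
We adapt Hopf's argument for constant mean curvature spheres \cite{Hopf} to derive \eqref{serrin} from the hypotheses of Theorem \ref{extension}. The argument also shows that $\Sigma$ is umbilical, so its last step needs only the umbilical case of Theorem \ref{main}, which is known from the work on photon surfaces.

\begin{proof}[Proof of Theorem \ref{extension}]
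Let $V=V_0$ on $\Sigma$, and let $c=V_0^{-1}\pl_\nu V$. At this stage $c$ is only a function. Equation \eqref{gauss} reads
\begin{equation}\label{c_formula}
cH=K-\frac14H^2+\frac12|\mathring h|^2 .
\end{equation}
Since $K$ and $H$ are constant, \eqref{codazzi} becomes
\begin{equation}\label{hopf_eq}
\Div_\sigma\mathring h=dc=\frac1{2H}\,d|\mathring h|^2 .
\end{equation}
In a conformal coordinate $z$, write $\sigma=e^{2\varphi}|dz|^2$ and $Q=\mathring h(\pl_z,\pl_z)$. Then $Q\,dz^2$ is a smooth quadratic differential on $\Sigma$, and
\[
(\Div_\sigma\mathring h)(\pl_z)=2e^{-2\varphi}\,\pl_{\bar z}Q,\qquad |\mathring h|^2=8e^{-4\varphi}|Q|^2 .
\]
The tensor $\na\mathring h$ is bounded, so \eqref{hopf_eq} implies that $|\pl_{\bar z}Q|\le C|Q|$ locally. By the similarity principle \cite[Chapter III]{Vek}, a function satisfying such an inequality is locally of the form $e^{\omega}q$, with $\omega$ continuous and $q$ holomorphic. Thus either $Q\equiv0$, or the zeros of $Q$ are isolated and have positive index. The indices of a quadratic differential on the sphere with isolated zeros add up to $-4$, so the second alternative is impossible. Therefore $\mathring h=0$. By \eqref{c_formula}, $c$ is constant, and \eqref{serrin} holds.

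If $V_0\ne1$, Theorem \ref{main} completes the proof. If $V_0=1$, then $V\equiv1$ and $c=0$, and $g$ is flat by \eqref{static}. By \eqref{c_formula}, $\Sigma$ has the first and second fundamental forms of a Euclidean sphere. Attaching the corresponding Euclidean ball gives a smooth, complete, flat manifold with a Euclidean end. This manifold is $\R^3$, so $(M^3,g,V)$ is the exterior \eqref{schwarzschild} with $m=0$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{counterexample}}
In dimension four, the Gauss and Codazzi equations of Lemma \ref{gauss_codazzi} are only contractions of the full equations, and they no longer produce an immersion. We now show that the theorem itself fails. The example is a biaxial Bianchi IX metric. The reduction of such metrics to Liouville equations is classical and goes back to Taub \cite{Taub}.

Let $\omega_1,\omega_2,\omega_3$ be a left-invariant orthonormal coframe on the unit sphere $\mathbb S^3$. The Berger metric $A^2\omega_3^2+B^2(\omega_1^2+\omega_2^2)$ has Ricci eigenvalue $2A^2/B^4$ along $\omega_3$, and $4/B^2-2A^2/B^4$ in the other two directions. Let $A,B,V$ be positive functions of a variable $\xi$, and put
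\[
g=(AB^2V)^2d\xi^2+A^2\omega_3^2+B^2(\omega_1^2+\omega_2^2).
\]
The equations \eqref{static} say that $g+V^2dt^2$ is Ricci flat. The mixed Ricci components vanish for a diagonal metric of this type. The components tangent to $\{\xi=\text{const}\}$ vanish exactly when
\begin{equation}\label{evolution}
(\log A)''=2A^4V^2,\qquad(\log B)''=4A^2B^2V^2-2A^4V^2,\qquad(\log V)''=0 .
\end{equation}
Write $\ell_A,\ell_B,\ell_V$ for the logarithmic derivatives of $A,B,V$. The remaining equation is the constraint
\begin{equation}\label{constraint}
\ell_B^2+2\ell_B(\ell_A+\ell_V)+\ell_A\ell_V=4A^2B^2V^2-A^4V^2 .
\end{equation}

Take $V=e^{-\mu\xi}$ with $\mu=2m$, and set $x=\log(A^2V)$ and $y=\log(ABV)$. Then \eqref{evolution} and \eqref{constraint} become
\[
x''=4e^{2x},\qquad y''=4e^{2y},\qquad (y')^2-\tfrac14(x')^2-\tfrac34\mu^2=4e^{2y}-e^{2x}.
\]
With $\beta=\frac{\sqrt3}{2}\mu$, all three equations are solved for $\xi>0$ by
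\[
e^x=\frac1{2\xi},\qquad e^y=\frac{\beta}{2\sinh(\beta\xi)},
\]
since these functions satisfy $(x')^2=4e^{2x}$ and $(y')^2=4e^{2y}+\beta^2$. Explicitly,
\[
A^2=\frac{e^{\mu\xi}}{2\xi},\qquad B=\frac{\beta\xi}{\sinh(\beta\xi)}\,A .
\]

Now put $\xi=1/(2r^2)$. The ratios $A^2/r^2$ and $B^2/r^2$, and the coefficient of $dr^2$ in $g$, are analytic functions of $r^{-2}$ equal to $1$ at $r=\infty$. Hence $g=\delta+O_2(r^{-2})$ and $V=1-mr^{-2}+O_2(r^{-4})$. So $M=\{r\ge r_0\}$ is asymptotically flat with mass $m$.

The boundary $\{r=r_0\}$ is homogeneous, so $V$, $\pl_\nu V$ and $H$ are constant on it. For large $r_0$ its rescaled first and second fundamental forms are close to those of the unit sphere, so it is strictly convex and has positive sectional curvature. Since $B<A$, no level set of $V$ is round, and $(M^4,g,V)$ is not a Schwarzschild exterior. \qed

\end{document}
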